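\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newcommand{\LL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\en}{\mathbb N}
\newcommand{\wscl}[1]{\overline{#1}^{w^*}}
\DeclareMathOperator{\wk}{wk}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Lifting modulo $L$-embedded subspaces]{Lifting modulo $L$-embedded subspaces and the Dunford-Pettis property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any Banach space and let $Y\subset X$ be isomorphic to an $L$-embedded space. We prove that weakly compact subsets of $X/Y$ lift to sets with arbitrarily small measure of weak non-compactness. They lift to weakly compact sets if $Y$ is isomorphic to $\ell_1$, to $L^1$ or to the predual of a von Neumann algebra. It follows that all the quotients $C(K)/Y$ and $L^1/Y$ have the Dunford-Pettis property, and that so do all their duals if $Y$ is an $\LL_1$ space. We characterize the dual quantitative Dunford-Pettis property by means of such quotients. We also show that a space with $L$-embedded dual may fail Pe\l czy\'nski's property (V).
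\end{abstract}
\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Dunford-Pettis property} if $x_n^*(x_n)\to0$ for all weakly null sequences $(x_n)$ in $X$ and $(x_n^*)$ in $X^*$. The basic examples are $L^1(\mu)$ and $C(K)$. The property does not pass to quotients, since each separable space is a quotient of $\ell_1$. The obstacle is that a weakly compact subset of $X/Y$ need not be the image of a weakly compact subset of $X$.

There are two classical situations in which this obstacle disappears. If $Y$ contains no copy of $\ell_1$, then any weakly Cauchy sequence in $X/Y$ has a subsequence with a weakly Cauchy lifting, by a theorem of Lohman \cite{Loh}. Hence $X/Y$ inherits the Dunford-Pettis property from $X$, see \cite{Die}. The second situation is that of $H^1\subset L^1$. Here weakly compact sets are lifted by means of complex analysis, which gives the theorem of Chaumat, Cnop--Delbaen and Kislyakov that $L^1/H^1$ and the disc algebra have the Dunford-Pettis property, see \cite{Pel}. Bourgain extended the latter theorem to further function spaces \cite{B84a,B84b}.

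Beyond this, little seems to be known even if $Y$ is isomorphic to $\ell_1$. Note that such a subspace may be uncomplemented in $\ell_1$ itself \cite{B81}. Castillo and Sim\~oes \cite{CS} showed that all quotients $\ell_1/\ell_1$ have the Schur property. A related result is Kalton's theorem \cite{Kal} that operators from $\ell_1$ to $C(K)$ extend to separable superspaces. On the dual side, Kalton and Pe\l czy\'nski \cite[Section~5]{KP} used harmonic analysis to prove the Dunford-Pettis property of the kernel of the surjection $L^1(G)\to c_0(S)$ given by a Sidon set $S$. Their paper also contains Kwapie\'n's result that images of the unit vector basis of $c_0$ have weakly null liftings if $Y$ is complemented in $Y^{**}$.

We prove a lifting theorem which assumes nothing about $X$ and nothing about the position of $Y$ in $X$. It only requires that $Y$ be isomorphic to a complemented subspace of an $L$-embedded space. This covers reflexive spaces, $\ell_1$, $L^1$, $H^1$ and preduals of von Neumann algebras. Let $\wk(A)$ denote the supremum of the distances from the points of $\wscl A$ to the space. Theorem~\ref{t:lift} says that each bounded set $W\subset X/Y$ is, for any $\ep>0$, the image of a bounded set $A\subset X$ with
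$$\wk(A)\le C\,\wk(W)+\ep .$$
If, for instance, $Y$ is isomorphic to an $L^1$ space or to a von Neumann predual, then weakly compact sets lift to weakly compact sets (Theorem~\ref{t:exact}).

In general the term $\ep$ cannot be removed, and the Dunford-Pettis property does not pass from $X$ to $X/Y$. What does pass is the \emph{dual quantitative Dunford-Pettis property} of Ka\v cena, Kalenda and Spurn\'y \cite{KKS}, who proved that $\LL_1$ spaces and $\LL_\infty$ spaces have it. In this way we obtain the Dunford-Pettis property of the following spaces:
\begin{itemize}
\item $C[0,1]/\ell_1$, $\ell_\infty/\ell_1$, $\ell_\infty/L^1$, $L^1/\ell_1$ and $L^1/L^1$, for arbitrary isomorphic embeddings, and all their duals;
\item the kernel of any surjection of an $\LL_1$ space or an $\LL_\infty$ space onto an $\LL_\infty$ space or a $C^*$-algebra, and all its duals;
\item $L^1/Y$ for every subspace $Y$ whose unit ball is closed in measure.
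\end{itemize}
Apart from the special cases mentioned above, these results seem to be new. The last one contains the theorem on $L^1/H^1$. The only fact about analytic functions which it needs is that the unit ball of $H^1$ is closed in measure.

The proof of the lifting theorem has two steps. First we renorm $X$ so that the singular part of $Y^{**}$ is $L$-orthogonal to the whole of $X$. Then we translate $W$ to a place where the quotient norm is almost affine, and there we choose preimages of almost minimal norm.

The contents of the individual sections are the following.

Section~\ref{s:pre} fixes the notation and states the known results which we use.

The renorming is constructed in Section~\ref{s:ren} and the lifting theorems are proved in Section~\ref{s:lift}.

Section~\ref{s:dp} gives the applications to the Dunford-Pettis property, and Section~\ref{s:wsc} those to weak sequential completeness.

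In Section~\ref{s:char} we show that the quantitative property is exactly the right assumption: $X$ has it if and only if all quotients of $\ell_1(X)$ by isomorphic copies of $L$-embedded spaces have the Dunford-Pettis property.

Section~\ref{s:ex} shows that there is no parallel theorem for the reciprocal Dunford-Pettis property. The example also gives a negative answer to the question whether a space with $L$-embedded dual must have property (V).

Section~\ref{s:open} lists three questions.

\section{Preliminaries}\label{s:pre}

The scalars may be real or complex and subspaces are closed. If $Y$ is a subspace of $X$, then $q\colon X\to X/Y$ is the quotient map, and we identify $Y^{**}$ with $Y^{\perp\perp}=\ker q^{**}$. A \emph{section} over a set $W\subset X/Y$ is any map $\sigma\colon W\to X$ with $q\sigma(w)=w$ for $w\in W$. We write $\aco A$ for the absolutely convex hull of $A$.

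\subsection{Measures of weak non-compactness}
For a nonempty bounded set $A\subset X$ put
\begin{align*}
\wk_X(A)&=\sup\{\dd(x^{**},X):x^{**}\in\wscl A\},\\
\omega_X(A)&=\inf\{r>0:A\subset K+rB_X\text{ for a weakly compact }K\subset X\},
\end{align*}
the closure being taken in $X^{**}$. We omit the index if the space is clear. Both quantities vanish exactly on relatively weakly compact sets, and $\wk(A)\le\omega(A)\le\sup_{a\in A}\|a\|$. Clearly $\wk(A+B)\le\wk(A)+\wk(B)$, and $\wk(TA)\le\|T\|\wk(A)$ for any operator $T$. We say that \emph{$\omega$ and $\wk$ are equivalent in $X$} if $\omega_X\le C\wk_X$ for some $C$. This property passes to isomorphic copies of complemented subspaces.

If $y^{**}\in Y^{**}$ and $x\in X$, then $\|qx\|\le\|y^{**}-x\|$. Therefore
\begin{equation}\label{e:sub}
\wk_Y(A)\le2\wk_X(A)\qquad\text{for }A\subset Y\subset X .
\end{equation}

For a bounded sequence $(x_n)$ we denote by $\delta(x_n)$ the diameter of the set of its weak$^*$ cluster points in $X^{**}$. We will use the following facts. The passage between real and complex scalars is explained in \cite[Section~2]{KKS}.
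\begin{itemize}
\item[(F1)] $\wk(\aco A)\le2\wk(A)$. This is \cite[Theorem~2]{FHMZ} applied to the balanced hull of $A$.
\item[(F2)] If $\wk(A)>2c$, then $A$ contains a sequence all of whose weak$^*$ cluster points have distance at least $c$ from $X$ \cite[Theorem~2.3]{AC}.
\item[(F3)] If $\wk(\{x_n:n\in\en\})<c$, then $\delta(x_{n_k})<2c$ for some subsequence \cite[Theorem~1]{KPS}.
\item[(F4)] If $A\subset\ell_1(X)$ and $\wk(A)<c$, then there is $m$ with $\sum_{k>m}\|x(k)\|<c$ for all $x\in A$ \cite[Lemma~7.2]{KKS}.
\item[(F5)] $\omega=\wk$ in every space $L^1(\mu)$ \cite[Theorem~7.5]{KKS} and in the predual of every von Neumann algebra \cite{HKPP}.
\end{itemize}

\subsection{Quantitative Dunford-Pettis properties}
Among the equivalent conditions in \cite[Theorems~5.4 and~5.5]{KKS} we take the following ones as definitions. The space $X$ has the \emph{dual quantitative Dunford-Pettis property} if there is $C>0$ such that
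\begin{equation}\label{e:dual}
\limsup|x_n^*(x_n)|\le C\wk_X(\{x_n:n\in\en\})
\end{equation}
for all bounded $(x_n)$ in $X$ and all weakly null $(x_n^*)$ in $B_{X^*}$. It has the \emph{direct quantitative Dunford-Pettis property} if there is $C>0$ such that
\begin{equation}\label{e:direct}
\limsup|x_n^*(x_n)|\le C\wk_{X^*}(\{x_n^*:n\in\en\})
\end{equation}
for all weakly null $(x_n)$ in $B_X$ and all bounded $(x_n^*)$ in $X^*$. Both are isomorphic invariants which imply the Dunford-Pettis property.
\begin{itemize}
\item[(F6)] If $X^*$ has one of the two quantitative properties, then $X$ has the other one \cite[Theorem~5.7]{KKS}.
\item[(F7)] All $\LL_1$ spaces and all $\LL_\infty$ spaces have both \cite[Theorem~5.9]{KKS}.
\end{itemize}
Recall also that the dual of an $\LL_1$ space is an $\LL_\infty$ space, and that the dual of an $\LL_\infty$ space is an $\LL_1$ space isomorphic to a complemented subspace of some $L^1(\mu)$, see \cite[pp.~57--58]{JL}.

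\subsection{$L$-embedded spaces}
A space $Y$ is \emph{$L$-embedded} if $Y^{**}=Y\oplus Y_s$ for a subspace $Y_s$ such that $\|y+s\|=\|y\|+\|s\|$ for $y\in Y$ and $s\in Y_s$. The corresponding projection of $Y^{**}$ onto $Y$ is called the \emph{$L$-projection}.

The following can be found in \cite[Chapter~IV]{HWW}. Reflexive spaces, the spaces $L^1(\mu)$ and preduals of von Neumann algebras are $L$-embedded, and so are $\ell_1$-sums of $L$-embedded spaces. The quotient of an $L$-embedded space by an $L$-embedded subspace is $L$-embedded. If $\mu$ is finite, a subspace of $L^1(\mu)$ is $L$-embedded if and only if its unit ball is closed in measure. Such subspaces are called \emph{nicely placed}.

\begin{definition}
A Banach space is \emph{of class $(L)$} if it is isomorphic to a complemented subspace of an $L$-embedded space.
\end{definition}

\section{A renorming}\label{s:ren}

Godefroy \cite{G89} proved that a space containing $\ell_1$ can be renormed so that some nonzero element of the bidual is $L$-orthogonal to it. We need this for all elements of $Y_s$ at once. The norm is obtained as the largest subsolution of an inequality, as in Perron's method.

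\begin{thm}\label{t:ren}
Let $Y$ be an $L$-embedded subspace of a Banach space $X$. There is a norm $|\cdot|$ on $X$ which coincides with $\|\cdot\|$ on $Y$, satisfies $\|\cdot\|\le|\cdot|\le3\|\cdot\|$, and whose bidual norm satisfies
$$|x+s|=|x|+|s|,\qquad x\in X,\ s\in Y_s .$$
\end{thm}

\begin{proof}
Call a function $h\colon X\to[-\infty,\infty)$ \emph{admissible} if
$$\liminf_\nu h(x+u_\nu)\ge h(x)+\|s\|$$
whenever $x\in X$ and $(u_\nu)$ is a bounded net in $Y$ which weak$^*$ converges to some $s\in Y_s$. If $h$ is admissible, then so are $h(\cdot+x')+c$ and $|\lambda|^{-1}h(\lambda\,\cdot)$ for any $x'\in X$, $c\in\mathbb R$ and any scalar $\lambda\ne0$.

For $x_0\in X$ consider the function which equals $\|x-x_0\|-\|x_0\|$ for $x\in x_0+Y$ and $-\infty$ elsewhere. It is dominated by $\|\cdot\|$. It is admissible because $\liminf\|y+u_\nu\|\ge\|y+s\|=\|y\|+\|s\|$ for $y\in Y$.

Let $N$ be the pointwise supremum of all admissible functions dominated by $\|\cdot\|$. Then $N$ is admissible. By the previous paragraph, $N(x)\ge\|x\|-2\|x_0\|$ for each $x_0\in x+Y$, so
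\begin{equation}\label{e:N}
\|x\|-2\|qx\|\le N(x)\le\|x\|,\qquad x\in X.
\end{equation}

We claim that $N$ is a seminorm. By \eqref{e:N} it is finite and $N(0)=0$. Maximality gives $N(\lambda x)\le|\lambda|N(x)$ for all $\lambda\neq0$, and hence equality. For fixed $x'$, the function $x\mapsto N(x+x')-\|x'\|$ is admissible and dominated by $\|\cdot\|$. Thus
$$N(x+x')\le N(x)+\|x'\|,\qquad x,x'\in X.$$
This says that, for fixed $x$, the admissible function $x'\mapsto N(x+x')-N(x)$ is dominated by $\|\cdot\|$. Hence $N(x+x')\le N(x)+N(x')$, and the claim follows.

Put $|x|=N(x)+2\|qx\|$. This function is admissible. By \eqref{e:N} it is a norm, it lies between $\|\cdot\|$ and $3\|\cdot\|$, and it agrees with $\|\cdot\|$ on $Y$. In particular $|s|=\|s\|$ for $s\in Y_s$.

Let $x\in X$ and $s\in Y_s$. If $x\in Y$, the required equality holds by assumption. Otherwise apply the Goldstine theorem in the linear span of $Y\cup\{x\}$, equipped with $|\cdot|$. We get scalars $\lambda_\nu$ and $u_\nu\in Y$ such that $|\lambda_\nu x+u_\nu|\le|x+s|$ and $\lambda_\nu x+u_\nu\to x+s$ weak$^*$. Applying $q$ we see that $(\lambda_\nu)$ is bounded and tends to $1$. So $(u_\nu)$ is bounded and weak$^*$ converges to $s$. Therefore
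$$|x+s|\ge\liminf_\nu|x+u_\nu|\ge|x|+\|s\|=|x|+|s| .$$
The converse is the triangle inequality.
\end{proof}

\section{Lifting of weakly compact sets}\label{s:lift}

In this section we prove the two main theorems.

\begin{thm}\label{t:lift}
Let $X$ be a Banach space and $Y\subset X$ a subspace of class $(L)$. There is $C>0$ such that for every nonempty bounded set $W\subset X/Y$ and every $\ep>0$ there is a bounded section $\sigma$ over $W$ with
$$\wk_X(\sigma(W))\le C\wk_{X/Y}(W)+\ep .$$
If $Y$ is $L$-embedded in the norm inherited from $X$, one can take $C=42$.
\end{thm}

\begin{thm}\label{t:exact}
Let $X$ be a Banach space and $Y\subset X$ a subspace of class $(L)$ such that $\omega_Y\le C_0\wk_Y$. Let $W\subset B_{X/Y}$ be relatively weakly compact and $\ep>0$. Then there is a section over $W$ whose range is a relatively weakly compact subset of $(1+2C_0+\ep)B_X$.
\end{thm}

We need two lemmas. The first one is a form of the differentiability of norms in the directions of an almost weakly compact set. Results of this kind are due to Fabian, Montesinos and Zizler \cite{FMZ}. We give a direct proof of the version we need. Case (b) will be used in Section~\ref{s:wsc}.

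\begin{lemma}\label{l:flat}
Let $W$ be a nonempty bounded absolutely convex subset of a Banach space $Z$ and let $\eta>0$. Suppose that
\begin{itemize}
\item[(a)] $\eta>4\wk(W)$, or
\item[(b)] $W$ is the absolutely convex hull of a weakly Cauchy sequence.
\end{itemize}
Then there are $z_0\in Z$ and $z_0^*\in B_{Z^*}$ such that
$$\|z_0+w\|\le\Re z_0^*(z_0+w)+\eta,\qquad w\in W.$$
\end{lemma}

\begin{proof}
Let $p(u)=\sup_{w\in W}|u(w)|$ for $u\in Z^*$. This seminorm is norm continuous and weak$^*$ lower semicontinuous. For $z\in Z$ and $v\in Z^*$ put
\begin{align*}
J(z)&=\{u\in B_{Z^*}:u(z)=\|z\|\},\\
F(v)&=\{z\in Z:p(u-v)\le\eta/2\text{ for some }u\in J(z)\}.
\end{align*}
If $z_n\to z$ in norm and $u_n\in J(z_n)$, then each weak$^*$ cluster point of $(u_n)$ lies in $J(z)$. Hence $F(v)$ is closed. It is also stable under multiplication by positive numbers.

Suppose that some $F(v)$ has an interior point. Then a large positive multiple $z_0$ of this point satisfies $z_0+W\subset F(v)$. For $w\in W$ choose $u_w\in J(z_0+w)$ with $p(u_w-v)\le\eta/2$, and let $z_0^*$ be the functional chosen for $w=0$. Then
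$$\|z_0+w\|=\Re u_w(z_0)+\Re u_w(w)\le\|z_0\|+\Re z_0^*(w)+\eta=\Re z_0^*(z_0+w)+\eta .$$
So it suffices to show that the sets $F(v)$ are not all nowhere dense.

In case (b) the seminormed space $(Z^*,p)$ is separable, as it maps isometrically into the space of convergent sequences. Thus countably many sets $F(v)$ cover $Z$, and the Baire theorem applies.

In case (a) suppose that each $F(v)$ is nowhere dense, and fix $\rho$ with $2\wk(W)<\rho<\eta/2$. By induction choose closed balls $B_n$ with centers $z_n$ and positive radii tending to $0$, functionals $u_n\in J(z_n)$ and finite sets $V_n\subset Z^*$ such that
\begin{itemize}
\item each point of $\conv\{u_1,\dots,u_n\}$ has $p$-distance at most $\eta/2-\rho$ from $V_n$,
\item $B_{n+1}\subset B_n\setminus\bigcup_{v\in V_n}F(v)$.
\end{itemize}
Let $z=\lim z_n$ and let $u$ be a weak$^*$ cluster point of $(u_n)$. Then $u\in J(z)$, so $p(u-v)>\eta/2$ for all $v\in\bigcup_nV_n$. Hence the convex set $u-\conv\{u_n:n\in\en\}$ misses the open absolutely convex set $\{p<\rho\}$. The Hahn-Banach theorem gives $w^{**}\in Z^{**}$ with $|w^{**}|\le p$ and $\Re w^{**}(u-u_n)\ge\rho$ for all $n$. By the bipolar theorem, $w^{**}\in\wscl W$. For any $z'\in Z$ we have
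$$\rho\le2\|w^{**}-z'\|+\inf_n|(u-u_n)(z')|=2\|w^{**}-z'\| .$$
Thus $\wk(W)\ge\rho/2$, a contradiction.
\end{proof}

\begin{lemma}\label{l:min}
Let $Y$ be an $L$-embedded subspace of $X$ and $Z=X/Y$. Suppose that
\begin{equation}\label{e:orth}
\|x+s\|=\|x\|+\|s\|,\qquad x\in X,\ s\in Y_s .
\end{equation}
For $z^*\in B_{Z^*}$ and $\eta>0$ consider the convex set
$$M(z^*,\eta)=\{x\in X:\|x\|\le\Re z^*(qx)+\eta\}.$$
Then each $x^{**}$ in its weak$^*$ closure satisfies $\dd(x^{**},X)\le3\dd(q^{**}x^{**},Z)+\eta$.
\end{lemma}

\begin{proof}
By weak$^*$ lower semicontinuity of the norm, $\|x^{**}\|\le\Re x^{**}(q^*z^*)+\eta$. Let $\theta>\dd(q^{**}x^{**},Z)$. Since $q^{**}$ is a quotient map with kernel $Y\oplus Y_s$, we can write $x^{**}=x+s+r$ with $x\in X$, $s\in Y_s$ and $\|r\|<\theta$. As $s(q^*z^*)=0$, we get
$$\|x\|+\|s\|=\|x+s\|\le\|x^{**}\|+\theta\le\Re z^*(qx)+2\theta+\eta\le\|x\|+2\theta+\eta .$$
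Hence $\dd(x^{**},X)\le\|s\|+\|r\|\le3\theta+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lift}]
Write $Z=X/Y$.

{\sc Step 1.} Suppose that $Y$ is $L$-embedded, that \eqref{e:orth} holds and that $W$ is absolutely convex. Put $\eta=4\wk(W)+\ep$. Apply Lemma~\ref{l:flat}(a) with $\eta-\ep/2$ to get $z_0$ and $z_0^*$. For $w\in W$ choose $\tau(w)\in X$ with
$$q\tau(w)=z_0+w,\qquad\|\tau(w)\|\le\|z_0+w\|+\ep/2 .$$
Then $\tau(W)$ is a bounded subset of $M(z_0^*,\eta)$, and $q^{**}$ maps its weak$^*$ closure into $z_0+\wscl W$. By Lemma~\ref{l:min}, the section $\sigma(w)=\tau(w)-\tau(0)$ satisfies
$$\wk(\sigma(W))=\wk(\tau(W))\le3\wk(W)+\eta=7\wk(W)+\ep .$$

{\sc Step 2.} Suppose only that $Y$ is $L$-embedded. Apply Step~1 to the set $\aco W$ and to the norm from Theorem~\ref{t:ren}. The absolutely convex hull costs a factor $2$ by (F1), and the change of the norm costs a factor $3$. This gives $C=42$.

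{\sc Step 3.} In general there is a space $Y'$ such that $Y\oplus Y'$ is $L$-embedded in an equivalent norm. Extend this norm to an equivalent norm on $X\oplus Y'$. The quotient $(X\oplus Y')/(Y\oplus Y')$ is canonically isomorphic to $Z$. Take the section given by Step~2 and compose it with the projection onto $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
We may assume $W\neq\emptyset$. Fix $\theta>0$. Let $\sigma_0$ be a section over $W$ with values in $(1+\theta)B_X$. For $k\ge1$, Theorem~\ref{t:lift} gives a bounded section $\sigma_k$ with $\wk_X(\sigma_k(W))\le2^{-k}\theta$. The maps $d_k=\sigma_{k+1}-\sigma_k$ take values in $Y$, and by \eqref{e:sub}
$$\sum_{k\ge0}\omega_Y(d_k(W))\le2C_0\sum_{k\ge0}\bigl(\wk_X(\sigma_{k+1}(W))+\wk_X(\sigma_k(W))\bigr)\le2C_0(1+3\theta).$$
So we can write $d_k=a_k+b_k$ with $a_k,b_k\colon W\to Y$, where each set $a_k(W)$ is relatively weakly compact and
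$$\sum_{k\ge0}\sup_{w\in W}\|b_k(w)\|\le2C_0(1+3\theta)+\theta .$$
Then $\sigma=\sigma_0+\sum_{k\ge0}b_k$ is a section, and it satisfies the required norm bound if $\theta$ is small. For every $m\ge1$ we have
$$\sigma=\sigma_m-\sum_{k<m}a_k+\sum_{k\ge m}b_k .$$
Hence $\wk(\sigma(W))\le2^{-m}\theta+\sum_{k\ge m}\sup_w\|b_k(w)\|$. Letting $m\to\infty$ we obtain $\wk(\sigma(W))=0$.
\end{proof}

\begin{remark}
The class $(L)$ cannot be enlarged in the obvious ways. By (F5) and the Schur property of $\ell_1$, the conclusion of Theorem~\ref{t:lift} for $X=\ell_1$ forces $\ell_1/Y$ to have the Schur property. So it fails for the kernel of a quotient map $\ell_1\to\ell_2$, which is a subspace of $\ell_1$ complemented in its bidual \cite[Proposition~2.3]{KP}. It also fails for Lindenstrauss' kernel of a quotient map $\ell_1\to L^1$ \cite{Lin}, which is an $\LL_1$ space.
\end{remark}

\section{The Dunford-Pettis property of quotients and kernels}\label{s:dp}

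We first state the general permanence results and then specialize them to classical spaces.

\begin{thm}\label{t:perm}
Let $Y$ be a subspace of class $(L)$ of a Banach space $X$.
\begin{itemize}
\item[(a)] If $X$ has the dual quantitative Dunford-Pettis property, so does $X/Y$.
\item[(b)] If $\omega$ and $\wk$ are equivalent in $X$, they are equivalent in $X/Y$.
\item[(c)] Suppose that $\omega$ and $\wk$ are equivalent in $Y$. Then the Dunford-Pettis property, the direct quantitative Dunford-Pettis property and the Schur property each pass from $X$ to $X/Y$.
\end{itemize}
\end{thm}

\begin{proof}
Let $Z=X/Y$ and let $C$ be the constant from Theorem~\ref{t:lift}.

(a) Suppose that $X$ satisfies \eqref{e:dual} with a constant $C_1$. Let $(z_n)$ be bounded in $Z$ and $(z_n^*)$ weakly null in $B_{Z^*}$. Then $(q^*z_n^*)$ is weakly null in $B_{X^*}$. Given $\ep>0$, let $\sigma$ be the section over $W=\{z_n:n\in\en\}$ from Theorem~\ref{t:lift}. Then
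$$\limsup|z_n^*(z_n)|=\limsup|(q^*z_n^*)(\sigma(z_n))|\le C_1(C\wk(W)+\ep).$$
Now let $\ep\to0$. Note that the bound of $\sigma$, which depends on $\ep$, plays no role.

(b) If $\omega_X\le C_1\wk_X$ and $\sigma$ is as in Theorem~\ref{t:lift}, then $\omega_Z(W)\le\omega_X(\sigma(W))\le C_1(C\wk_Z(W)+\ep)$.

(c) Let $\omega_Y\le C_0\wk_Y$ and let $(z_n)$ be weakly null in $B_Z$. By Theorem~\ref{t:exact} and the Eberlein-\v Smulyan theorem, each subsequence has a further subsequence with a weakly convergent lifting in $(2C_0+2)B_X$. The limit lies in $Y$. Subtracting it, we get a weakly null lifting $(x_k)$ of $(z_{n_k})$ in $(4C_0+4)B_X$. This settles the Schur property. The other two properties follow since, for any bounded $(z_n^*)$ in $Z^*$, we have $z_{n_k}^*(z_{n_k})=(q^*z_{n_k}^*)(x_k)$, and $q^*$ preserves weakly null sequences and does not increase $\wk$.
\end{proof}

\begin{thm}\label{t:class}
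Let $X$ be an $\LL_1$ space or an $\LL_\infty$ space. Let $Y$ be a subspace of $X$ and let $Q\colon X\to E$ be a surjective operator.
\begin{itemize}
\item[(i)] If $Y$ is of class $(L)$, then $X/Y$ has the dual quantitative Dunford-Pettis property.
\item[(ii)] If $E^*$ is of class $(L)$, then $(\ker Q)^*$ has the dual and $\ker Q$ has the direct quantitative Dunford-Pettis property.
\item[(iii)] If $Y$ is an $\LL_1$ space or is isomorphic to the predual of a von Neumann algebra, then $X/Y$ and all its duals have both quantitative Dunford-Pettis properties.
\item[(iv)] If $E$ is an $\LL_\infty$ space or a $C^*$-algebra, then $\ker Q$ and all its duals have both quantitative Dunford-Pettis properties.
\end{itemize}
\end{thm}

\begin{proof}
Assertion (i) follows from (F7) and Theorem~\ref{t:perm}(a).

To prove (iii), fix $n\ge1$. The dual of order $2n$ of $X/Y$ is $X^{(2n)}/Y^{(2n)}$. The space $X^{(2n)}$ has both properties by (F7). The space $Y^{(2n)}$ is isomorphic either to a complemented subspace of some $L^1(\mu)$, or to the dual of a von Neumann algebra, which is again a von Neumann predual. So it is of class $(L)$, and $\omega$ and $\wk$ are equivalent in it by (F5). By Theorem~\ref{t:perm}(a) and (c), the quotient has both properties. By (F6), so do $X/Y$ and its duals of order less than $2n$.

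Finally, $(\ker Q)^*=X^*/Q^*(E^*)$, and $Q^*(E^*)$ is isomorphic to $E^*$. So (ii) and (iv) follow from (F6) and from (i) and (iii) applied to $X^*$.
\end{proof}

Assertions (iii) and (iv) cover the first two items of the list in the introduction. In particular, the spaces $\{f\in L^1(G):\hat f|_S=0\}$ of Kalton and Pe\l czy\'nski have the Dunford-Pettis property together with all their duals. The third item is the following corollary.

\begin{cor}\label{c:nice}
Let $\mu$ be a finite measure and $Y$ a nicely placed subspace of $L^1(\mu)$. Then $L^1(\mu)/Y$ has the dual quantitative Dunford-Pettis property, and $\omega\le42\wk$ in this space.
\end{cor}

\begin{proof}
Use Theorem~\ref{t:class}(i), and the proof of Theorem~\ref{t:perm}(b) with (F5).
\end{proof}

This applies, for example, to $L^1(\mathbb T^n)/H^1(\mathbb T^n)$ for every $n$. More generally, let $G$ be a compact abelian group with dual group $\Gamma$, and let $\Lambda\subset\Gamma$ be such that $L^1_\Lambda(G)$ is nicely placed. Many such sets are described in \cite{G88} and \cite[Section~IV.4]{HWW}. Then $L^1(G)/L^1_\Lambda(G)$ has the Dunford-Pettis property. Suppose moreover that every measure with spectrum in $\Lambda$ is absolutely continuous. Then $L^1_\Lambda(G)$ is the annihilator of $C_{\Gamma\setminus(-\Lambda)}(G)$, so the latter space and its dual have the Dunford-Pettis property by Theorem~\ref{t:class}(ii).

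\begin{remark}
In Theorem~\ref{t:class}(i) the dual of $X/Y$ may fail the Dunford-Pettis property. Indeed, $(\bigoplus_n\ell_2^n)_{\ell_1}$ is isomorphic to the quotient of $\ell_1$ by an $\ell_1$-sum of finite-dimensional spaces, and its dual contains a complemented copy of $\ell_2$ by a result of Stegall, see \cite{Die}.
\end{remark}

\section{Weak sequential completeness}\label{s:wsc}

The same method gives an approximate version of Lohman's theorem.

\begin{prop}\label{p:cauchy}
Let $Y\subset X$ be of class $(L)$, let $(z_n)$ be a weakly Cauchy sequence in $X/Y$ and let $\ep>0$. Then there are a subsequence $(z_{n_k})$ and a bounded sequence $(x_k)$ in $X$ with $qx_k=z_{n_k}$ and $\delta(x_k)\le\ep$.
\end{prop}

\begin{proof}
As in Steps 2 and 3 of the proof of Theorem~\ref{t:lift}, we may assume that $Y$ is $L$-embedded and that \eqref{e:orth} holds. Put $\eta=\ep/6$. Apply Lemma~\ref{l:flat}(b) with $\eta/2$ to the set $\aco\{z_n:n\in\en\}$. We obtain $z_0$, $z_0^*$ and two bounded sequences $(x_n^+)$ and $(x_n^-)$ in $M=M(z_0^*,\eta)$ with $qx_n^\pm=z_0\pm z_n$.

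Fix a weak$^*$ cluster point $\zeta$ of $(x_n^-)$. If $\xi$ is a weak$^*$ cluster point of $(x_n^+)$, then $\frac12(\xi+\zeta)\in\wscl M$. Its image under $q^{**}$ is $z_0$, because $(z_n)$ is weakly Cauchy. So $\dd(\xi+\zeta,X)\le2\eta$ by Lemma~\ref{l:min}. Therefore
\begin{equation}\label{e:diff}
\dd(\xi-\xi',X)\le4\eta\quad\text{for any two weak$^*$ cluster points $\xi,\xi'$ of }(x_n^+).
\end{equation}

Now regard $X$ as a real space. Call a bounded sequence $(y_j)$ a \emph{$c$-sequence} if $\|\sum a_jy_j\|\ge c\sum|a_j|$ for all finite real sequences $(a_j)$. All weak$^*$ cluster points of a $c$-sequence have distance at least $c$ from $X$ \cite[Lemma~5]{KPS}. If a subsequence $(y_j)$ of $(x_n^+)$ were a $3\eta$-sequence, then $(y_{2j}-y_{2j-1})$ would be a $6\eta$-sequence, contrary to \eqref{e:diff}. By Behrends' quantitative form of Rosenthal's theorem \cite{Beh}, a bounded sequence containing no $c$-sequence has a subsequence with $\delta\le2c$. So $\delta(x_{n_k}^+)\le6\eta$ for some subsequence. It remains to subtract a fixed preimage of $z_0$.
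\end{proof}

If both $X$ and $Y$ are $L$-embedded in the same norm, it is well known that $X/Y$ is weakly sequentially complete, see \cite[Chapter~IV]{HWW}. This is the abstract form of the Mooney-Havin theorem on $L^1/H^1$. We can now dispense with any compatibility of the two norms.

\begin{thm}
Let $X$ be isomorphic to a subspace of an $L$-embedded space and let $Y\subset X$ be of class $(L)$. Then $X/Y$ is weakly sequentially complete. The same is true if both $X$ and $Y$ are $\LL_1$ spaces.
\end{thm}

\begin{proof}
Enlarging and renorming $X$, we may assume that it is $L$-embedded. Then each weak$^*$ cluster point of a bounded sequence $(x_k)$ has distance at most $\delta(x_k)$ from $X$ \cite[Theorem~1]{KPS}. So, by Proposition~\ref{p:cauchy}, the weak$^*$ limit of a weakly Cauchy sequence in $X/Y$ has distance at most $\ep$ from $X/Y$ for every $\ep>0$. For the second statement apply the first one to $Y^{**}\subset X^{**}$.
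\end{proof}

\section{A characterization of the dual quantitative Dunford-Pettis property}\label{s:char}

The aim of this section is to show that the quantitative assumption in Theorem~\ref{t:perm}(a) is needed even for the qualitative conclusion.

\begin{thm}\label{t:char}
For a Banach space $X$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $X$ has the dual quantitative Dunford-Pettis property.
\item[(ii)] $\ell_1(X)/Y$ has the dual quantitative Dunford-Pettis property for each subspace $Y$ of class $(L)$.
\item[(iii)] $\ell_1(X)/Y$ has the Dunford-Pettis property for each subspace $Y$ isomorphic to an $L$-embedded space.
\end{itemize}
\end{thm}

The proof uses three lemmas.

\begin{lemma}\label{l:sum}
If $X$ has the dual quantitative Dunford-Pettis property, so does $\ell_1(X)$.
\end{lemma}

\begin{proof}
Let $X$ satisfy \eqref{e:dual} with a constant $C$. Let $(x_n)$ be bounded in $\ell_1(X)$, let $\theta>\wk(\{x_n:n\in\en\})$, and let $(f_n)$ be weakly null in the unit ball of $\ell_\infty(X^*)$. By (F4) there is $m$ with $\sum_{k>m}\|x_n(k)\|<\theta$ for all $n$. Pass to a subsequence along which $|f_n(x_n)|$ tends to its upper limit and $|f_n(k)(x_n(k))|$ tends to some $c_k$ for each $k\le m$.

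For every infinite $I\subset\en$ we have $\wk(\{x_n(k):n\in I\})\ge c_k/C$. If $c_k>0$, then by (F2) this set contains a sequence whose weak$^*$ cluster points all have distance at least $c_k/(3C)$ from $X$. That sequence has no constant subsequence, so we may take it to be a subsequence of $(x_n(k))_{n\in I}$. Do this successively for $k=1,\dots,m$, and let $\xi$ be a weak$^*$ cluster point of the resulting subsequence of $(x_n)$. Looking at the first $m$ coordinates we get
$$\theta>\dd(\xi,\ell_1(X))\ge\sum_{k\le m}\frac{c_k}{3C}.$$
Thus $\limsup|f_n(x_n)|\le\sum_{k\le m}c_k+\theta\le(3C+1)\theta$.
\end{proof}

Let $\beta>0$. We call a bounded sequence $(u_n)$ in a Banach space $E$ \emph{$\beta$-regular} if
$$\Bigl\|\sum a_nu_n\Bigr\|\ge\beta\sum|a_n|\quad(a\in\ell_1),\qquad\limsup|g(u_n)|\le2\beta\|g\|\quad(g\in E^*).$$
The next lemma uses the truncation map from \cite[Proposition~10.2]{KKS}.

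\begin{lemma}\label{l:reg}
Let $U$ be the closed linear span of a $\beta$-regular sequence, identified with $\ell_1$. There is a norm $\|\cdot\|'$ on $U$ with $\|\cdot\|\le\|\cdot\|'\le5\|\cdot\|$ in which $U$ is $L$-embedded, with $U_s=c_0^\perp\subset\ell_\infty^*$.
\end{lemma}

\begin{proof}
Identify $B_{U^*}$ with a bounded pointwise compact subset of $\ell_\infty$. For a scalar $t$ let $\psi(t)=0$ if $|t|\le2\beta$, and $\psi(t)=t-2\beta t/|t|$ otherwise. Let $D$ be the image of $B_{U^*}$ under the coordinatewise action of $\psi$. It is a bounded pointwise compact subset of $c_0$, hence it is weakly compact. Put
$$\|a\|'=\sup_{d\in D}|d(a)|+2\beta\|a\|_1 .$$
Since $|\psi(t)-t|\le2\beta$, we have $\|a\|\le\|a\|'\le\|a\|+4\beta\|a\|_1\le5\|a\|$. By the Krein theorem $\overline{\aco}\,D$ is weakly compact in $c_0$, so the dual unit ball of $\|\cdot\|'$ is $\overline{\aco}\,D+2\beta B_{\ell_\infty}$. Hence for $a\in\ell_1$ and $s\in c_0^\perp$ we get
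\[\|a+s\|'=\sup_{d\in D}|d(a)|+2\beta(\|a\|_1+\|s\|_{\ell_\infty^*})=\|a\|'+\|s\|'.\qedhere\]
\end{proof}

\begin{lemma}\label{l:bio}
Suppose that $X$ fails the dual quantitative Dunford-Pettis property. Let $E=X\oplus_1\ell_1$ and $\beta>0$. Then there are a $\beta$-regular sequence $(u_n)$ in $E$ and a weakly null sequence $(g_n)$ in $\beta B_{E^*}$ such that $g_n(u_n)=1$ and $g_n(u_m)=0$ for $m\ne n$.
\end{lemma}

\begin{proof}
Since \eqref{e:dual} fails for $C=4/\beta^2$, after scaling and passing to a subsequence we have a bounded $(x_n)$ in $X$ and a weakly null $(x_n^*)$ in $B_{X^*}$ with $|x_n^*(x_n)|>1$ and $\wk(\{x_n:n\in\en\})<\beta^2/4$. Pass to further subsequences so that $\delta(x_n)<\beta^2/2$ (by (F3)), that $\lim_mx_n^*(x_m)$ exists for each $n$, and that $|x_{n+1}^*(x_n)|<1/2$ for each $n$. Put
$$v_n=\frac2\beta(x_{2n}-x_{2n-1}),\qquad h_n=\frac{x_{2n}^*}{x_{2n}^*(v_n)}.$$
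Then $h_n(v_n)=1$, the sequence $(h_n)$ is weakly null, $\|h_n\|\le\beta$, and $\limsup|x^*(v_n)|\le\beta\|x^*\|$ for $x^*\in X^*$. Moreover $h_n(v_m)\to0$ when either index tends to infinity and the other is fixed. So, after one more passage to a subsequence, $|h_n(v_m)|\le2^{-n}\beta^2$ for $m\ne n$.

Define $\xi_n\in\ell_\infty$ by $\xi_n(n)=0$ and $\xi_n(m)=-h_n(v_m)/\beta$ for $m\ne n$. Then $\|\xi_n\|\le2^{-n}\beta$, and $u_n=(v_n,\beta e_n)$ and $g_n=(h_n,\xi_n)$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
The implication (i)$\Rightarrow$(ii) follows from Lemma~\ref{l:sum} and Theorem~\ref{t:perm}(a), and (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i) Suppose that (i) fails and put $E=X\oplus_1\ell_1$. The space $\ell_1(X)$ contains a complemented copy of $\ell_1$, so it is isomorphic to $\ell_1(E)$, and we may work in the latter space. Let $(u_n^k)_n$ and $(g_n^k)_n$ be given by Lemma~\ref{l:bio} for $\beta=2^{-k}$. We place them in the $k$-th coordinate of $\ell_1(E)$ and of its dual, respectively. Let $U_k$ be the closed linear span of $(u_n^k)_n$ and put
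$$U=\Bigl(\bigoplus_kU_k\Bigr)_{\ell_1},\qquad f_n=\sum_kg_n^k,\qquad Y=\{u\in U:f_n(u)=0\text{ for all }n\}.$$
The series converges in norm, uniformly in $n$. Hence $(f_n)$ is weakly null.

Equip each $U_k$ with the norm from Lemma~\ref{l:reg}. This gives an equivalent norm on $U$ in which it is $L$-embedded. Its $L$-projection $P$ acts coordinatewise, that is, the $k$-th coordinate of $P\xi$ is the image of the $k$-th coordinate of $\xi\in U^{**}$ under the $L$-projection of $U_k^{**}$. The restriction of $g_n^k$ to $U_k$ is a coordinate functional, so it is annihilated by $(U_k)_s$. Thus $g_n^k(P\xi)=\xi(g_n^k)$, and hence $f_n(P\xi)=\xi(f_n)$ for all $\xi\in U^{**}$. It follows that $P(Y^{\perp\perp})\subset Y$, so $Y$ is $L$-embedded in the new norm.

Since $u_n^k-u_n^l\in Y$, the vector $z_n=q(u_n^k)\in\ell_1(E)/Y$ does not depend on $k$. For each functional $z^*$ on the quotient and each $k$ we have $\limsup_n|z^*(z_n)|\le2^{1-k}\|z^*\|$. So $(z_n)$ is weakly null. The sequence $(f_n)$ is weakly null in $Y^\perp=(\ell_1(E)/Y)^*$ and $f_n(z_n)=1$. Hence (iii) fails.
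\end{proof}

\begin{remark}
By \cite[Example~10.1]{KKS} there is a Schur space $X$ without the dual quantitative Dunford-Pettis property. Then $\ell_1(X)$ is a Schur space, and its quotient by some isomorphic copy of an $L$-embedded space fails the Dunford-Pettis property. Weakly compact subsets of this quotient cannot all lift to weakly compact sets. So one cannot take $\ep=0$ in Theorem~\ref{t:lift}, and the equivalence of $\omega$ and $\wk$ cannot be omitted from Theorem~\ref{t:exact}.
\end{remark}

\section{An example}\label{s:ex}

A space has the \emph{reciprocal Dunford-Pettis property} if all completely continuous operators on it are weakly compact. It has Pe\l czy\'nski's \emph{property (V)} if all unconditionally converging operators on it are weakly compact. The second property implies the first one. Pfitzner proved that $L$-embedded spaces have the dual property (V$^*$) \cite{Pf93} and that $C^*$-algebras have (V) \cite{Pf94}. The disc algebra and the $M$-embedded spaces, whose duals are also $L$-embedded, have (V) as well, see \cite{Pel,HWW}. This leads to the question whether each space with $L$-embedded dual has (V). The answer is negative, even for the kernels from Theorem~\ref{t:class}(ii).

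\begin{example}
There are a compact metric space $K$ and a subspace $N\subset C(K)$ with the following properties.
\begin{itemize}
\item[(i)] The spaces $N^\perp$ and $N^*$ are $L$-embedded, and both $N$ and $N^*$ have the Dunford-Pettis property.
\item[(ii)] There is a completely continuous operator of $N$ onto $c_0$. In particular, $N$ has neither the reciprocal Dunford-Pettis property nor property (V).
\end{itemize}
\end{example}

The use of increasingly dense finite sets in the proof is inspired by the constructions of twisted sums in \cite{CCKY}.

\begin{proof}
Let $G=\{-1,1\}^\en$, with Haar measure $\lambda$ and coordinate functions $r_n$, and let $K=[0,1]\times G$. Let $D_n$ be the set of odd multiples of $2^{-n}$ in $[0,1]$, and let $D$ be the union of these disjoint finite sets. For $f\in C(K)$ put
$$Sf(t)=\int_Gf(t,u)r_n(u)\,d\lambda(u),\qquad t\in D_n,\ n\in\en.$$
The set $\{f(t,\cdot):t\in[0,1]\}$ is compact in $L^2(\lambda)$, so $S$ is an operator from $C(K)$ to $c_0(D)$. Its adjoint maps the unit vectors of $\ell_1(D)$ to mutually singular measures of norm one. Hence $S^*$ is an isometry and $S$ is onto. Let $H$ consist of those elements of $c_0(D)$ which are constant on each $D_n$, and put $N=S^{-1}(H)$.

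(i) As $S$ is onto, $N^\perp=S^*(H^\perp)$. The space $H^\perp$ consists of those elements of $\ell_1(D)$ which have sum zero over each $D_n$. It is an $\ell_1$-sum of finite-dimensional spaces, so it is $L$-embedded. Hence $N^\perp$ and $N^*=C(K)^*/N^\perp$ are $L$-embedded. The rest follows from Theorem~\ref{t:class}(ii) applied to the quotient map $C(K)\to C(K)/N$.

(ii) The operator $S$ maps $N$ onto $H$, which is isometric to $c_0$. Let $(f_j)$ be weakly null in $N$ and let $\ep>0$. The continuous functions
$$\varphi_j(t)=\int_G|f_j(t,u)|\,d\lambda(u)$$
tend to zero pointwise on $[0,1]$, by dominated convergence. By the Baire theorem there are a nonempty open interval $I\subset[0,1]$ and $j_0$ such that $\varphi_j\le\ep$ on $I$ for $j\ge j_0$. There is $n_0$ such that $D_n$ meets $I$ for all $n\ge n_0$. Since $Sf_j$ is constant on $D_n$, we get $|Sf_j|\le\ep$ on $D_n$ for $n\ge n_0$ and $j\ge j_0$. On the finite set $\bigcup_{n<n_0}D_n$ we have $Sf_j\to0$. Hence $\limsup\|Sf_j\|\le\ep$, and $S|_N$ is completely continuous.
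\end{proof}

\section{Open problems}\label{s:open}

We end with three questions which our method does not settle.

\begin{question}
Does Theorem~\ref{t:lift} hold if $Y$ is isomorphic to a weakly sequentially complete Banach lattice?
\end{question}

Such a lattice is a band in its bidual. However, its norm need not be additive along the band decomposition, and additivity is what Theorem~\ref{t:ren} uses.

\begin{question}
Let $Y$ be a nicely placed subspace of $L^1$. Is every weakly compact subset of $L^1/Y$ the image of a weakly compact subset of $L^1$?
\end{question}

By Theorem~\ref{t:exact} this is so if $\omega$ and $\wk$ are equivalent in $Y$. We do not know the answer for $Y=H^1(\mathbb T^3)$.

\begin{question}
Let $Y\subset C(K)$ be of class $(L)$. Does $C(K)/Y$ have the direct quantitative Dunford-Pettis property?
\end{question}

The difficulty is that the bound of the section in Theorem~\ref{t:lift} depends on $\ep$. This is harmless in \eqref{e:dual}, but not in \eqref{e:direct}.

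\end{document}
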